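\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Mc}{M_{\mathrm{Ch}}}
\newcommand{\va}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\def\pf{\noindent{\bf Proof.\quad}}
\def\endpf{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Gravitational collapse of three-dimensional viscous gaseous stars with negative energy and without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem for the barotropic Navier-Stokes-Poisson equations in $\R^3$ with constant viscosities, finite mass and vacuum at infinity. We prove that every solution with negative energy either breaks down in finite time or collapses as time goes to infinity. No symmetry, moment or smallness condition is imposed. For every adiabatic exponent $1<\gamma\le\frac43$, the gravitational potential of a global solution is unbounded. For $\gamma=\frac43$ and for the equation of state of white dwarfs, the potential grows at least like $t$ and the density at least like $t^3$ along a sequence of times. Moreover, along a sequence of times, at least the Chandrasekhar mass concentrates in balls whose radii tend to zero at an algebraic rate. This threshold of mass is sharp. Finally, for these two pressure laws, we show that no global solution with negative energy exists if the stress contains a shear-thickening part of order $p>3$.
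\end{abstract}

\noindent{\bf Key Words}: Navier-Stokes-Poisson equations, gravitational collapse, Chandrasekhar mass, large-time behavior, vacuum.\\[0.8mm]
\noindent{\bf 2020 Mathematics Subject Classification}. 35Q35, 35B44, 76N10, 85A30.

\tableofcontents

\section{Introduction}

A viscous gas moving under its own gravity in $\R^3$ is described by the Navier-Stokes-Poisson equations
\begin{equation}\label{NSP}
\begin{cases}
\rho_t+\di(\rho u)=0,\\
(\rho u)_t+\di(\rho u\otimes u)+\nabla P(\rho)=\di\T+\rho\nabla\Phi,\\
\displaystyle\Phi(x,t)=\int_{\R^3}\frac{\rho(y,t)}{|x-y|}\,dy .
\end{cases}
\end{equation}
Here $\rho$, $u$ and $P$ are the density, the velocity and the pressure, and $\Phi$ is the gravitational potential, taken with positive sign. The gravitational constant is one. The stress tensor is
\begin{equation}\label{newton}
\T=\mu\big(\nabla u+(\nabla u)'\big)+\lambda\di u\,I_3,\qquad \mu>0,\quad 2\mu+3\lambda\ge0,
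\end{equation}
with constant $\mu$ and $\lambda$. The internal energy per unit volume $H(\rho)$ is related to the pressure by $\rho H'-H=P$. We have two pressure laws in mind. The first is the polytropic law
\begin{equation}\label{poly}
P=a\rho^\gamma,\qquad H=\frac{a\rho^\gamma}{\gamma-1},\qquad a>0,\quad \gamma>1 .
\end{equation}
The second is Chandrasekhar's law for white dwarfs \cite{Ch},
\begin{equation}\label{wd}
P=a\int_0^{(\rho/\rho_*)^{1/3}}\frac{s^4\,ds}{\sqrt{1+s^2}},\qquad
H=3a\int_0^{(\rho/\rho_*)^{1/3}}s^2\sqrt{1+s^2}\,ds,\qquad a,\rho_*>0,
\end{equation}
where $H$ includes the rest energy of the electrons.

For $\gamma=\frac43$ and for (\ref{wd}), the energy at fixed mass is bounded from below exactly when the mass does not exceed the Chandrasekhar mass $\Mc$; see \cite{Ch,LY}. For $\gamma<\frac43$ it is never bounded from below. It is a classical expectation that, in these regimes, a star whose energy is negative must collapse.

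Much is known about (\ref{NSP}) when the pressure controls gravity. Global weak solutions for $\gamma>\frac32$ were constructed in \cite{DFPS,KS}. Under spherical symmetry, Luo, Xin and Zeng \cite{LXZ} proved the asymptotic stability of the Lane-Emden stars for $\frac43<\gamma<2$, and Cao, Li and Zhu \cite{CLZ} obtained global classical solutions with large data for a class of degenerate viscosities and exponents $\gamma>\frac43$. For $\frac65<\gamma\le\frac43$, Cao \cite{Cao} constructed global spherically symmetric weak solutions of a free boundary problem. They have nonnegative energy, and their mass is less than $\Mc$ when $\gamma=\frac43$.

The results on collapse are mostly constructions of particular solutions of the inviscid system with spherical symmetry. We mention the homologous solutions for $\gamma=\frac43$ \cite{GW,Mak}, the solutions of Guo, Had\v zi\'c and Jang \cite{GHJ} and of Guo, Had\v zi\'c, Jang and Schrecker \cite{GHJS} for $1<\gamma<\frac43$, and the recent work of Chen and Lin \cite{CL} on white dwarfs. For the viscous system, Jang and Tice \cite{JT} proved that the Lane-Emden stars with $\frac65<\gamma<\frac43$ are unstable, which does not determine what the perturbed star does later. Chae \cite{Chae} proved nonexistence theorems for global weak solutions under an additional integrability assumption on the velocity and a sign condition on the data.

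This leaves the following question: does negative energy force the collapse of an arbitrary solution of (\ref{NSP})? Without symmetry the gas may rotate, or split into several bodies which orbit one another. Without viscosity the answer is in fact negative, since there are steady rotating stars with $\gamma=\frac43$ \cite{JM}, and their energy is negative by the virial identity. We show that the answer for (\ref{NSP}) is positive, in the sense that a solution either ceases to exist in finite time or collapses in infinite time. As far as we know, this is the first collapse theorem for (\ref{NSP}) which applies to all data of negative energy.

There are three main difficulties.

\medskip
$(D_1)$: The kinetic energy has the wrong sign in the virial identity.

Formally, $\frac{d}{dt}\int\rho u\cdot x\le E+K$, where $E$ is the total energy and $K$ is the kinetic energy. Thus $E<0$ alone gives no contradiction.

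\medskip
$(D_2)$: The virial identity has to be localized, and there is no known center.

The viscous stress is only square integrable, so its contribution grows with the volume of the support of the test field. On the other hand, the gas may drift and fragment. When $\gamma=\frac43$, the internal and gravitational energies may also be much larger than $|E|$, so that no error proportional to them can be tolerated.

\medskip
$(D_3)$: A bound for $\rho$ in $L^{\frac43}$ does not let the dissipation control $K$.

The Sobolev inequality would require $\rho\in L^{\frac32}$. Below this exponent, the kinetic energy could be carried by tiny fast clumps which feel almost no drag.

\medskip
We handle them as follows. For $(D_1)$, we read the virial identity as a lower bound for the time average of $K$. For a finite mass in $\R^3$, the dissipation controls $K$ as long as the density is not concentrated. This fact was used by Wen and Zhu \cite{WZ} to prove exponential decay for flows without gravity. Here it shows that a star which does not concentrate keeps losing energy, which is impossible. For $(D_2)$, we work on time intervals of the length of one free-fall time. On such an interval, either $K$ is large on average or the mass hardly moves. In the second case we enclose the heavy parts of the gas in finitely many small balls. The remaining gas is locally so light that its gravity is dominated by its pressure. For $(D_3)$, we project the equations onto a plane and test them with a convex function of space and time. This shows that the internal energy controls $\|\Phi\|_{L^\infty}$ on average in time (Proposition \ref{prop5}).

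Several techniques are borrowed. The use of a signed remainder in a localized virial identity is due to Ogawa and Tsutsumi \cite{OT} for the nonlinear Schr\"odinger equation. For that equation, see \cite{HR} for blow-up in finite or infinite time without symmetry, and \cite{MT} for concentration of the critical mass. The merging of balls is familiar from the Ginzburg-Landau theory \cite{Je,Sa}. The convex test function comes from Serre's compensated integrability \cite{Se}; see also \cite{ST} for space-time estimates for inviscid self-gravitating gases. Plotnikov and Weigant \cite{PW} used the Radon transform to control the viscous term for two-dimensional isothermal flows, and the X-ray transform plays a similar role here.

\medskip
\noindent{\bf Notation:}

\smallskip
(i) $\int f=\int_{\R^3}f\,dx$, $L^l=L^l(\R^3)$, and $D^1_0=\{v\in L^6:\nabla v\in L^2\}$.

\smallskip
(ii) $B_r(x)$ is the open ball, and $m(x,r)=\int_{B_r(x)}\rho$. The time variable is often omitted.

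\smallskip
(iii) $\displaystyle Q(f)=\iint\frac{f(x)f(y)}{|x-y|}\,dx\,dy$.

\smallskip
(iv) $K=\frac12\int\rho|u|^2$, $\ U=\int H(\rho)$, $\ W=\frac12Q(\rho)$, $\ E=K+U-W$, $\ D=\int\T:\nabla u$.

\smallskip
(v) $\Lambda=\sup\big\{\int\rho v^2:\ v\in D^1_0,\ \|\nabla v\|_{L^2}\le1\big\}\in[0,\infty]$.

\medskip
Section \ref{s2} contains the main results. In Section \ref{s3} we prove the localized virial estimate on which all of them rest. The growth of the potential is proved in Section \ref{s4}, the concentration of mass in Section \ref{s5}, and the finite-time breakdown in Section \ref{s6}. Two known tools are stated in Section \ref{s7}.

\section{Main results}\label{s2}

We supplement (\ref{NSP}) with
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad (\rho,u)\to(0,0)\ \text{ as }|x|\to\infty .
\end{equation}
We write $M=\int\rho_0\in(0,\infty)$, and $E_0$ for the energy of the data. Throughout the paper, $P$ and $H$ are continuous and satisfy
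\begin{equation}\label{P1}
0\le3P(\rho)\le H(\rho),\qquad \lim_{\rho\to\infty}\frac{H(\rho)}{\rho}=\infty .
\end{equation}
This holds for (\ref{poly}) with $1<\gamma\le\frac43$ and for (\ref{wd}). For the quantitative results we also assume that, for some $h,h_1>0$,
\begin{equation}\label{P2}
H(\rho)\ge h\rho^{\frac43}\ \text{ for }\rho\ge0,\qquad P(\rho)\ge h_1\rho^{\frac43}\ \text{ for }\rho\ge1 .
\end{equation}
This holds for (\ref{poly}) with $\gamma=\frac43$ and for (\ref{wd}), with $h=\lim_{\rho\to\infty}\rho^{-\frac43}H(\rho)$. Let $C_*$ be the best constant in the inequality
\begin{equation}\label{HLS}
Q(f)\le C_*\|f\|_{L^1}^{\frac23}\int f^{\frac43},\qquad f\ge0,
\end{equation}
which follows from the Hardy-Littlewood-Sobolev and H\"older inequalities. The Chandrasekhar mass is $\Mc=(2h/C_*)^{\frac32}$. Thus, under (\ref{P2}),
\begin{equation}\label{WU}
W\le(M/\Mc)^{\frac23}\,U .
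\end{equation}

\begin{definition}\label{def} (Finite energy solution)
Let $0<T\le\infty$. We call $(\rho,u)$ a finite energy solution of (\ref{NSP}), (\ref{data}) on $[0,T)$ if the following conditions hold.

(a) $\rho\ge0$ is weakly continuous from $[0,T)$ to $L^1$, $\rho(0)=\rho_0$ and $\int\rho(t)=M$. Moreover,
$$u\in L^2_{\rm loc}([0,T);D^1_0),\qquad K,U,W\in L^\infty_{\rm loc}([0,T)),\qquad D\in L^1_{\rm loc}([0,T)).$$

(b) The equations hold in the sense of distributions in $\R^3\times(0,T)$, where the action of $\rho\nabla\Phi$ on a test field $\varphi$ is written in the symmetric form
\begin{equation}\label{G}
\G(\varphi)=-\frac12\iint\rho(x)\rho(y)\frac{(\varphi(x)-\varphi(y))\cdot(x-y)}{|x-y|^3}\,dx\,dy .
\end{equation}

(c) For a.e. $t\in(0,T)$,
\begin{equation}\label{energy}
E(t)+\int_0^tD\,ds\le E_0 .
\end{equation}
The solution is called global if $T=\infty$.
\end{definition}

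The usual strong solutions with vacuum and integrable density, see \cite{CCK,TZ}, belong to this class on their interval of existence. The theorems below hold for every solution in the class, and no existence theory is used in the proofs.

\subsection{Growth of the potential}

\begin{theorem}\label{th1} (Growth of the potential)
Assume (\ref{newton}), (\ref{P1}) and $E_0<0$. Then every global finite energy solution satisfies
\begin{equation}\label{r1}
\limsup_{t\to\infty}\Lambda(t)=\infty .
\end{equation}
In particular, $\|\Phi\|_{L^\infty}$, $\|\rho\|_{L^{3/2}}$ and $\|\rho\|_{L^\infty}$ are unbounded as $t\to\infty$. If (\ref{P2}) holds in addition, then
\begin{equation}\label{r2}
\limsup_{t\to\infty}\frac{\Lambda(t)}{t}\ge c_*\mu,
\end{equation}
where $c_*>0$ depends only on $M/\Mc$. Consequently,
\begin{equation}\label{r3}
\limsup_{t\to\infty}\frac{\|\Phi(t)\|_{L^\infty}}{t}>0,\qquad
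\limsup_{t\to\infty}\frac{\|\rho(t)\|_{L^\infty}}{t^3}>0 .
\end{equation}
\end{theorem}

\begin{remark}
The following heuristic, which is not used in the proof, explains the linear rate. Two bodies of size $R$ at a distance of order $R$ orbit with speed of order $R^{-\frac12}$. The Stokes drag then dissipates energy at a rate of order $\mu$, so the binding energy $R^{-1}$ grows like $\mu t$. We do not prove that the rate is attained.
\end{remark}

\begin{remark}
In the Cauchy problem with constant viscosities, the stress also acts where the density vanishes. This brakes rotation and is essential. Theorem \ref{th1} does not extend to the free boundary problem with a stress-free surface, for which rigidly rotating stars are steady solutions.
\end{remark}

\subsection{Concentration of mass}

A large potential can be produced by a very small amount of gas. The second result shows that the collapse involves a definite amount.

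\begin{theorem}\label{th2} (Concentration of the Chandrasekhar mass)
Assume (\ref{newton}), (\ref{P1}), (\ref{P2}) and $E_0<0$. For every global finite energy solution there is $c>0$ such that
\begin{equation}\label{r4}
\esssup_{0\le s\le t}U(s)\ge c\,t^{\frac{11}{17}}\qquad\text{for all large }t .
\end{equation}
Moreover, there are times $t_n\to\infty$ such that, for any radii $r_n$ with $r_nt_n^{\frac{11}{17}}\to\infty$,
\begin{equation}\label{r5}
\liminf_{n\to\infty}\ \sup_{x\in\R^3}\int_{B_{r_n}(x)}\rho(y,t_n)\,dy\ \ge\ \Mc .
\end{equation}
\end{theorem}

\begin{remark}
After translations and along a subsequence, $\rho(t_n)$ therefore converges vaguely to a measure with an atom of mass at least $\Mc$.
\end{remark}

\begin{remark}
The threshold is sharp for $\gamma=\frac43$ and for (\ref{wd}). If $M<\Mc$, then (\ref{WU}) and (\ref{energy}) bound $\rho$ in $L^{\frac43}$ uniformly in time, and no atom can form. If $M>\Mc$, take $0\le f\in C_0^\infty$ of mass $M$ which is almost optimal in (\ref{HLS}). Since $H\le h\rho^{\frac43}+C\rho$, the data $\rho_0=\ell^{-3}f(\cdot/\ell)$, $u_0=0$ have negative energy for small $\ell$. So do all nearby data, rotating or not.
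\end{remark}

\subsection{Finite-time breakdown}

For the Newtonian stress (\ref{newton}), we do not decide whether the time of existence is finite. We can decide this for the stress of Ladyzhenskaya type
\begin{equation}\label{lady}
\T=\Big(\mu+\mu_1\big|\nabla u+(\nabla u)'\big|^{p-2}\Big)\big(\nabla u+(\nabla u)'\big)+\lambda\di u\,I_3,\qquad\mu_1>0,
\end{equation}
with $\mu$ and $\lambda$ as in (\ref{newton}).

\begin{theorem}\label{th3} (Finite-time breakdown)
Assume (\ref{lady}) with $p>3$, (\ref{P1}), (\ref{P2}) and $E_0<0$. There is $T_*<\infty$, depending only on $M,E_0,h,\mu,\lambda,\mu_1$ and $p$, such that no finite energy solution exists on $[0,T)$ with $T>T_*$.
\end{theorem}

\section{A localized virial estimate}\label{s3}

In this section $(\rho,u)$ is a finite energy solution on $[0,T)$ with $E_0<0$, and the stress is (\ref{newton}) or (\ref{lady}). We put
$$e(t)=-E_0+\int_0^tD\,ds,\qquad e_0=-E_0>0 .$$
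The function $e$ is continuous and nondecreasing, and (\ref{energy}) reads
\begin{equation}\label{e}
K(t)+U(t)+e(t)\le W(t)\qquad\text{for a.e. }t .
\end{equation}
The next proposition says that, during one free-fall time, the star must be supported either by its kinetic energy or by the viscous stress in a small region.

\begin{proposition}\label{prop3}
There is an absolute constant $C_1>0$ with the following property. Let $s\ge0$ and
\begin{equation}\label{scales}
e=e(s),\qquad R=\frac{C_1M^2}{e},\qquad\tau=R\sqrt{\frac Me},\qquad I=[s,s+\tau]\subset[0,T).
\end{equation}
Assume either (i) that (\ref{P2}) holds, or (ii) that $\Lambda\le L$ on $I$. Then at least one of the following alternatives holds:
\begin{align}
&\int_IK\,dt\ge\va e\tau;\label{A}\\
&\int_I\int_\Omega|\T|\,dx\,dt\ge\va e\tau\quad\text{for some open set $\Omega$ with }|\Omega|\le\frac{R^3}{\va}.\label{B}
\end{align}
Here $\va>0$ depends only on $M/\Mc$ in case (i), and only on $L$, $M$, $e_0$ and $H$ in case (ii).
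\end{proposition}

We shall apply the proposition on consecutive intervals. Put $s_0=0$ and, as long as $s_k<T$,
\begin{equation}\label{windows}
e_k=e(s_k),\quad\tau_k=C_1M^{\frac52}e_k^{-\frac32},\quad s_{k+1}=s_k+\tau_k,\quad I_k=[s_k,s_{k+1}].
\end{equation}
Then $\tau_k\le\tau_0$, and $e_{k+1}-e_k=\int_{I_k}D\,dt$ if $s_{k+1}<T$. For each $t<T$, the function $e$ is bounded on $[0,t]$, so only finitely many $s_k$ lie in $[0,t]$. In particular, $s_k\to\infty$ if $T=\infty$.

\begin{corollary}\label{cor3}
(a) For the Newtonian stress, if (\ref{B}) holds on $I_k$, then
\begin{equation}\label{visc}
e_{k+1}-e_k\ge c\,\tau_ke_k^5,\qquad c=c(\va,M,\mu,\lambda)>0 .
\end{equation}

(b) Let $t<T$, $\beta>1$ and $\nu>0$. If $e_{k+1}-e_k\ge\nu\tau_ke_k^\beta$ whenever $I_k\subset[0,t]$, then
\begin{equation}\label{sum}
t\le3\tau_0+\frac{2^\beta e_0^{1-\beta}}{(\beta-1)\nu}.
\end{equation}
\end{corollary}
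\pf (a) For (\ref{newton}) we have $D\ge\mu\|\nabla u\|_{L^2}^2\ge c\|\T\|_{L^2}^2$. By the Cauchy-Schwarz inequality, $(\va e_k\tau_k)^2\le C|\Omega|\tau_k(e_{k+1}-e_k)$. Since $|\Omega|\le Ce_k^{-3}$, this gives (\ref{visc}).

(b) Let $n$ be the last index with $s_n\le t$, so that $t\le\tau_0+\sum_{k<n}\tau_k$. Along the indices with $e_{k+1}\ge2e_k$, the numbers $\tau_k$ decrease at least by the factor $2^{-\frac32}$, and their sum is at most $2\tau_0$. For the other indices,
$$\tau_k\le\frac{e_{k+1}-e_k}{\nu e_k^\beta}\le\frac{2^\beta}{\nu}\int_{e_k}^{e_{k+1}}y^{-\beta}\,dy .$$
Summation gives (\ref{sum}). \endpf

\noindent{\bf\underline{Proof of Proposition \ref{prop3}}:}

\medskip
In the rest of this section, $C$ denotes absolute constants. The first two lemmas concern a fixed density $\rho\ge0$ of mass $M$ with $Q(\rho)<\infty$.

\begin{lemma}\label{leL}
For every measurable $g$ with $0\le g\le1$,
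\begin{equation}\label{L1}
Q(\rho g)\le4\pi\Lambda\int\rho g^2 .
\end{equation}
In particular, $W\le2\pi M\Lambda$. Moreover,
\begin{equation}\label{L2}
4\pi\Lambda\le\|\Phi\|_{L^\infty}\le CM^{\frac23}\|\rho\|_{L^\infty}^{\frac13},\qquad\Lambda\le C\|\rho\|_{L^{3/2}} .
\end{equation}
\end{lemma}
\pf For bounded $g$, the potential $\Psi=|\cdot|^{-1}*(\rho g)$ belongs to $D^1_0$, and $\|\nabla\Psi\|_{L^2}^2=4\pi Q(\rho g)$. Hence
$$Q(\rho g)=\int\rho g\Psi\le\Big(\int\rho g^2\Big)^{\frac12}\big(4\pi\Lambda Q(\rho g)\big)^{\frac12},$$
which is (\ref{L1}). For $g=v\in C_0^\infty$, the inequality $2|v(x)v(y)|\le v(x)^2+v(y)^2$ gives $Q(\rho v)\le\|\Phi\|_{L^\infty}\int\rho v^2$. Therefore
$$\int\rho v^2=\frac1{4\pi}\int\nabla\Psi\cdot\nabla v\le\Big(\frac{\|\Phi\|_{L^\infty}}{4\pi}\int\rho v^2\Big)^{\frac12}\|\nabla v\|_{L^2}.$$
By density and Fatou's lemma, $4\pi\Lambda\le\|\Phi\|_{L^\infty}$. Next, $\Phi\le2\pi r^2\|\rho\|_{L^\infty}+M/r$ for every $r>0$, and we optimize in $r$. The last bound follows from the H\"older and Sobolev inequalities. \endpf

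To localize $Q$, note that two balls of radius $r$ whose centers are at distance $d$ overlap in a fraction at least $1-\frac{3d}{4r}$ of their volume. By Fubini's theorem, for $f\ge0$,
\begin{align}
Q(f)&\le\frac1{|B_r|}\int Q(f1_{B_r(z)})\,dz+\frac{3}{4r}\|f\|_{L^1}^2,\label{loc1}\\
\iint_{|x-y|<r}\frac{f(x)f(y)}{|x-y|}\,dx\,dy&\le\frac4{|B_r|}\int Q(f1_{B_r(z)})\,dz .\label{loc2}
\end{align}

\begin{lemma}\label{leJ}
Let $0\le\omega\le1$ be measurable, and suppose that $m(x,R)\le\delta$ whenever $\omega(x)>0$. Then
\begin{equation}\label{J1}
Q(\rho\sqrt\omega)\le C\delta^{\frac23}\int\rho^{\frac43}\omega+\frac{2M^2}R,
\end{equation}
and, for every $A>0$,
\begin{equation}\label{J2}
Q(\rho\sqrt\omega)\le8\pi\Lambda\int_{\{\rho>A\}}\rho\,\omega+CMA^{\frac13}\delta^{\frac23}+\frac{2M^2}R .
\end{equation}
\end{lemma}
\pf Let $B$ be a ball of radius $R/2$ on which $\omega$ does not vanish identically. Then $\int_B\rho\le\delta$. The Hardy-Littlewood-Sobolev and H\"older inequalities give
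$$Q(\rho\sqrt\omega\,1_B)\le C\Big(\int_B(\rho^{\frac43}\omega)^{\frac35}\rho^{\frac25}\Big)^{\frac53}\le C\delta^{\frac23}\int_B\rho^{\frac43}\omega .$$
Together with (\ref{loc1}) for $r=R/2$, this proves (\ref{J1}).

Let $f_1=\rho\sqrt\omega\,1_{\{\rho\le A\}}$ and $f_2=\rho\sqrt\omega\,1_{\{\rho>A\}}$. Since $Q$ is a nonnegative quadratic form, $Q(f_1+f_2)\le2Q(f_1)+2Q(f_2)$. We bound $Q(f_2)$ by (\ref{L1}). If $\omega(x)>0$, the second inequality in (\ref{L2}), applied to $f_11_{B_R(x)}$, shows that the potential of $f_1$ at $x$ is at most $CA^{\frac13}\delta^{\frac23}+M/R$. Integrating against $f_1$ gives (\ref{J2}). \endpf

Next we construct the test field.

\begin{lemma}\label{leF}
There is an absolute constant $b\ge3$ with the following property. Suppose that $Z\subset\R^3$ is covered by at most $N$ balls of radius $4R$. Then there are $\varphi\in C_0^\infty(\R^3;\R^3)$, vanishing outside an open set $\Omega$, and a Lipschitz function $\omega:\R^3\to[0,1]$, such that $\nabla\varphi$ is symmetric and
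\begin{gather}
0\le I_3-\nabla\varphi\le b\,\omega I_3,\qquad\di\varphi\le3(1-\omega),\qquad|\nabla\omega|\le\frac CR,\qquad\omega=0\ \text{on }Z,\label{F1}\\
|\varphi|\le C5^NR,\qquad|\nabla\varphi|\le C1_\Omega,\qquad|\Omega|\le CN5^{3N}R^3 .\label{F2}
\end{gather}
\end{lemma}
\pf Suppose that two balls $B_{r_i}(x_i)$ and $B_{r_j}(x_j)$ of the cover, with $r_i\ge r_j$, have intersecting doubles. Then both lie in $B_{5r_i}(x_i)$, and we replace them by this ball. After fewer than $N$ steps, $Z$ is covered by at most $N$ balls $B_{r_i}(x_i)$ with $4R\le r_i\le4\cdot5^NR$ whose doubles are disjoint. Let $\Omega$ be the union of the doubles.

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and set
$$\varphi(x)=\sum_i(x-x_i)\,\chi\Big(\frac{|x-x_i|}{r_i}\Big),\qquad\omega=\min\Big\{1,\ 1-\frac13\di\varphi\Big\}.$$
In $B_{2r_i}(x_i)$, with $q=|x-x_i|/r_i$ and $n=(x-x_i)/|x-x_i|$,
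$$I_3-\nabla\varphi=(1-\chi(q))I_3+q|\chi'(q)|\,n\otimes n\ge0 .$$
Outside $\Omega$ this matrix equals $I_3$. Its trace $3-\di\varphi$ is at most $b:=3+2\max|\chi'|$, and it equals $3\omega$ wherever $\omega<1$. Hence the trace is at most $b\,\omega$, which gives the first property in (\ref{F1}). The others follow from the formulas and from $r_i\ge4R$. If $Z$ is empty, we take $\varphi=0$ and $\omega=1$. \endpf

\begin{lemma}\label{leV}
For $\varphi$ and $\omega$ as in Lemma \ref{leF}, put
$$V=\int\rho u\otimes u:\nabla\varphi+\int P\di\varphi+\G(\varphi).$$
Then, with an absolute constant $C_2$, for a.e. $t$,
\begin{equation}\label{V}
V\le K+E-\int H(\rho)\,\omega+\frac b2\,Q(\rho\sqrt\omega)+\frac{C_2M^2}{R}.
\end{equation}
\end{lemma}
\pf Since $\nabla\varphi\le I_3$, the first term is at most $2K$. By (\ref{P1}) and (\ref{F1}),
$$\int P\di\varphi\le\int3P(1-\omega)\le U-\int H(\rho)\,\omega .$$
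On the segment from $y$ to $x$, we have
$$\omega\le\min\{\omega(x),\omega(y)\}+\frac{C|x-y|}R\le\sqrt{\omega(x)\omega(y)}+\frac{C|x-y|}R .$$
Integrating $\nabla\varphi\ge(1-b\,\omega)I_3$ along this segment, we get
$$(\varphi(x)-\varphi(y))\cdot(x-y)\ge|x-y|^2\Big(1-b\sqrt{\omega(x)\omega(y)}-\frac{C|x-y|}R\Big).$$
Thus (\ref{G}) gives $\G(\varphi)\le-W+\frac b2Q(\rho\sqrt\omega)+C_2M^2/R$. Since $2K+U-W=K+E$, the lemma follows. \endpf

We now complete the proof of Proposition \ref{prop3}, with $C_1=4(C_2+b)$.

\medskip
\noindent{\bf Step 1: Choice of the test field.} In case (i), let $\delta=c_0\Mc$, with an absolute constant $c_0$ so small that $\frac b2C\delta^{\frac23}\le h$, where $C$ is the constant in (\ref{J1}). In case (ii), use (\ref{P1}) to choose $A$ such that $4\pi bL\rho\le H(\rho)$ for $\rho>A$. Then choose $\delta$ such that $\frac b2CMA^{\frac13}\delta^{\frac23}\le e_0/4$, where $C$ is the constant in (\ref{J2}). In both cases, whenever the hypothesis of Lemma \ref{leJ} holds,
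\begin{equation}\label{absorb}
\frac b2\,Q(\rho\sqrt\omega)\le\int H(\rho)\,\omega+\frac{bM^2}R+\frac e4 .
\end{equation}

Let $Z$ be the set of points $x$ such that $m(x,2R)>\delta/2$ at time $s$. A $4R$-separated subset of $Z$ has at most $N=\lfloor2M/\delta\rfloor$ points, because the balls of radius $2R$ around them are disjoint. Taking a maximal such subset, we cover $Z$ by at most $N$ balls of radius $4R$. Let $\varphi$, $\omega$ and $\Omega$ be given by Lemma \ref{leF}. They do not depend on time.

\medskip
\noindent{\bf Step 2: The mass hardly moves.} Suppose that (\ref{A}) fails, where $\va$ will be chosen depending only on $M/\delta$. Let $\omega(x)>0$, so that $x\notin Z$. Choose a smooth $\eta$ with $1_{B_R(x)}\le\eta\le1_{B_{2R}(x)}$ and $|\nabla\eta|\le2/R$. For $t\in I$, the continuity equation gives
$$\int_{B_R(x)}\rho(t)\le\frac\delta2+\frac2R\int_I\sqrt{2MK}\,dt\le\frac\delta2+\frac{2\tau}{R}\sqrt{2\va Me}=\frac\delta2+2\sqrt{2\va}\,M\le\delta,$$
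provided that $\va\le\delta^2/(32M^2)$. Hence (\ref{absorb}) holds for a.e. $t\in I$. Since $E(t)\le-e$ a.e. on $I$ and $(C_2+b)M^2/R=e/4$, Lemma \ref{leV} yields
\begin{equation}\label{V2}
V(t)\le K(t)-\frac e2\qquad\text{for a.e. }t\in I .
\end{equation}

\noindent{\bf Step 3: Integration in time.} By the momentum equation, for $t_1<t_2$ outside a null set,
\begin{equation}\label{mom}
\int\rho u\cdot\varphi\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}V\,dt-\int_{t_1}^{t_2}\!\!\int\T:\nabla\varphi\,dt .
\end{equation}
Since (\ref{A}) fails, we can choose such $t_1$ in the first third of $I$ and $t_2$ in the last third, with $K(t_i)\le3\va e$. By (\ref{F2}) and the identity $R\sqrt{Me}=e\tau$,
$$\Big|\int\rho u\cdot\varphi\Big|(t_i)\le C5^NR\sqrt{\va Me}=C5^N\sqrt\va\,e\tau .$$
Substituting this and (\ref{V2}) into (\ref{mom}), we obtain
$$\frac{e\tau}6\le\big(\va+C5^N\sqrt\va\big)e\tau+C\int_I\int_\Omega|\T|\,dx\,dt .$$
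If $\va$ is small enough in terms of $M/\delta$, this and (\ref{F2}) give (\ref{B}). \endpf

\section{Growth of the potential}\label{s4}

In this section we prove Theorem \ref{th1}. From now on, unless stated otherwise, $C$ and $c$ denote positive constants which may depend on $M$, $E_0$, the pressure law and the coefficients of the stress, but not on $t$ or $k$.

By the definition of $\Lambda$, by $D\ge\mu\|\nabla u\|_{L^2}^2$, and by (\ref{e}) and Lemma \ref{leL}, we have for a.e. $t$
\begin{equation}\label{gap}
K\le\frac{\Lambda D}{2\mu},\qquad e(t)\le2\pi M\Lambda(t).
\end{equation}
The first inequality, Proposition \ref{prop3} and (\ref{visc}) show that, whenever the proposition applies on $I_k$,
\begin{equation}\label{step}
e_{k+1}-e_k\ge\tau_k\min\Big\{\frac{2\mu\va e_k}{\sup_{I_k}\Lambda},\ c\,e_k^5\Big\}.
\end{equation}

Suppose that (\ref{r1}) is false, so that $\Lambda(t)\le L$ for all large $t$. Then case (ii) of Proposition \ref{prop3} applies for all large $k$, with the same $\va$. Since $e_k\ge e_0$, (\ref{step}) gives $e_{k+1}-e_k\ge c(L)(s_{k+1}-s_k)$ for these $k$. Hence $e(t)\to\infty$, which contradicts (\ref{gap}).

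Now assume (\ref{P2}). Let $\va$ be the constant of case (i), and put $c_*=2\va$. If (\ref{r2}) is false, there is $0<\kappa<2\mu\va$ such that $\Lambda(t)\le\kappa t$ for all large $t$. Let $q=2\mu\va/\kappa>1$. For large $k$ we have $c\,e_0^4\ge q/s_{k+1}$, and so (\ref{step}) gives
$$e_{k+1}\ge e_k\Big(1+\frac{q\tau_k}{s_{k+1}}\Big).$$
Fix $q'\in(1,q)$. Since $\tau_k/s_{k+1}\to0$, for large $k$,
$$1+\frac{q\tau_k}{s_{k+1}}\ge\Big(1-\frac{\tau_k}{s_{k+1}}\Big)^{-q'}=\Big(\frac{s_{k+1}}{s_k}\Big)^{q'} .$$
Therefore $\liminf_{k\to\infty}e_ks_k^{-q'}>0$. On the other hand, (\ref{gap}) and the continuity of $e$ give $e(t)\le2\pi M\kappa t$ for all large $t$. This contradiction proves (\ref{r2}). The remaining assertions follow from (\ref{L2}). \endpf

\section{Concentration of mass}\label{s5}

The proof of Theorem \ref{th2} is based on the following a priori estimate. It does not use the energy inequality or any formula for the stress.

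\begin{proposition}\label{prop5}
Let $\rho\ge0$, $u$, $P\ge0$ and a symmetric tensor $\T$ satisfy (\ref{NSP}) in $\R^3\times(0,1)$ in the sense of Definition \ref{def}(b). Suppose that $\rho^{\frac43}\le C_0P$ wherever $\rho\ge1$, and that
\begin{equation}\label{hyp5}
\esssup_{0<t<1}\int\big(\rho+\rho|u|^2+\rho^{\frac43}+P\big)+\int_0^1\!\!\int|\T|^2\,dt\le C_0 .
\end{equation}
Then
\begin{equation}\label{pot}
\int_0^1\|\Phi(t)\|_{L^\infty}^{\frac{11}6}\,dt\le C(C_0).
\end{equation}
\end{proposition}

We first deduce the theorem, and then prove the proposition.

\subsection{Proof of Theorem \ref{th2}}

Fix $t>0$ and let $\bar U=\max\{1,\esssup_{[0,t]}U\}$. By (\ref{e}) and (\ref{WU}),
\begin{equation}\label{bounds}
K\le C\bar U\ \text{ a.e. on }[0,t],\qquad e(t)\le C\bar U,\qquad\int_0^t\|\T\|_{L^2}^2\,ds\le C\bar U .
\end{equation}
Let $I_k\subset[0,t]$. Since $\tau_k\ge c\bar U^{-\frac32}$, we can divide $I_k$ into equal intervals of length $\ell^{\frac32}$ with $c\bar U^{-1}\le\ell\le\bar U^{-1}$. If $s$ is the left end of one of them, define
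$$(\tilde\rho,\tilde u,\tilde P,\tilde\T,\tilde\Phi)(x,t')=(\ell^3\rho,\ \ell^{\frac12}u,\ \ell^4P,\ \ell^4\T,\ \ell\Phi)(\ell x,\,s+\ell^{\frac32}t'),\qquad0<t'<1 .$$
These functions satisfy (\ref{NSP}). The mass is unchanged, the integrals of $\rho|u|^2$, $\rho^{\frac43}$ and $P$ are multiplied by $\ell$, and the space-time integral of $|\T|^2$ is multiplied by $\ell^{\frac72}$. Moreover, $\tilde\rho\ge1$ implies $\rho\ge1$, and then $\tilde P\ge h_1\tilde\rho^{\frac43}$. By (\ref{P1}), (\ref{P2}) and (\ref{bounds}), Proposition \ref{prop5} applies with $C_0$ independent of $t$ and $k$. Scaling back, summing over the subintervals and using (\ref{L2}), we get
\begin{equation}\label{avg}
\int_{I_k}\Lambda^{\frac{11}6}\,ds\le C\bar U^{\frac{11}6}\tau_k .
\end{equation}

By (\ref{gap}) and (\ref{bounds}), $K\le C\bar U^{\frac6{17}}(\Lambda D)^{\frac{11}{17}}$. The H\"older inequality and (\ref{avg}) give
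$$\int_{I_k}K\,ds\le C\bar U^{\frac6{17}}\Big(\int_{I_k}\Lambda^{\frac{11}6}ds\Big)^{\frac6{17}}\Big(\int_{I_k}D\,ds\Big)^{\frac{11}{17}}\le C\bar U\tau_k^{\frac6{17}}(e_{k+1}-e_k)^{\frac{11}{17}} .$$
Hence alternative (\ref{A}) implies
\begin{equation}\label{step2}
e_{k+1}-e_k\ge c\,\bar U^{-\frac{17}{11}}\tau_ke_k^{\frac{17}{11}} .
\end{equation}
Alternative (\ref{B}) implies (\ref{step2}) as well, by (\ref{visc}), $e_k\ge e_0$ and $\bar U\ge1$. Corollary \ref{cor3}(b) now gives $t\le C\bar U^{\frac{17}{11}}$, which proves (\ref{r4}).

Since $U$ is locally bounded, (\ref{r4}) provides times $t_n\to\infty$ at which (\ref{e}) holds and $U(t_n)\ge c\,t_n^{\frac{11}{17}}$. Let $m_n=\sup_xm(x,r_n)$ at time $t_n$. By (\ref{e}), (\ref{loc1}), (\ref{HLS}) and (\ref{P2}),
$$U(t_n)\le W(t_n)\le\Big(\frac{m_n}{\Mc}\Big)^{\frac23}U(t_n)+\frac{M^2}{r_n}.$$
Since $r_nU(t_n)\to\infty$, dividing by $U(t_n)$ gives (\ref{r5}). \endpf

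\subsection{Proof of Proposition \ref{prop5}}

Here the constants depend only on $C_0$. For $r>0$, define
$$j(r)=\frac1r\int_0^1\!\!\int\rho^{\frac43}(x)\,m(x,r)^{\frac12}\,dx\,dt,\qquad
\Gamma(r)=\int_0^1\!\!\iint\frac{\rho(x)\rho(y)}{|x-y|\,(|x-y|+r)}\,dx\,dy\,dt .$$
Both are finite by (\ref{hyp5}) and (\ref{HLS}). We estimate each in terms of the other.

\begin{lemma}\label{le51}
For $0<r\le1$,
\begin{equation}\label{jG}
j(r)\le Cr^{-\frac1{12}}+C\,\Gamma(r).
\end{equation}
\end{lemma}
\pf {\bf Step 1: Localization and projection.} Let $\alpha\in C_0^\infty(0,1)$ satisfy $0\le\alpha\le1$ and $\int_0^1|\alpha'|\,dt\le2$. Let $\xi\in C_0^\infty(B_3(0))$ satisfy $0\le\xi\le1$ and $\xi=1$ on $B_2(0)$. For $k\in\mathbb Z^3$, put $\zeta=\alpha(t)\xi(x-k)$ and
\begin{align*}
a_k&=\int_0^1\!\!\int\big(\rho|\zeta_t|+\rho|u||\nabla\zeta|\big)\,dt,\\
b_k&=\int_0^1\!\!\int\big(\rho|u||\zeta_t|+(\rho|u|^2+P)|\nabla\zeta|\big)\,dt,\\
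d_k&=\|\T\|_{L^2(B_3(k)\times(0,1))},\\
g_k&=\int_0^1\!\!\int_{B_3(k)}\int_{\R^3}\frac{\rho(x)\rho(y)}{|x-y|\,(|x-y|+r)}\,dy\,dx\,dt .
\end{align*}
The balls $B_3(k)$ have bounded overlap. Hence, uniformly in $\alpha$,
\begin{equation}\label{sums}
\sum_k(a_k+b_k+d_k^2)\le C,\qquad\sum_kg_k\le C\,\Gamma(r).
\end{equation}

Fix $k$. By Appendix B, integrated in time, we can choose orthonormal coordinates $x=(x',x_3)$ centered at $k$ such that the projection $Xf(x')=\int_\R f(x',x_3)\,dx_3$ satisfies
\begin{equation}\label{xray}
\int_0^1\|X(\zeta\T)\|_{H^{1/2}(\R^2)}^2\,dt\le Cd_k^2 .
\end{equation}
Let $v=(u_1,u_2)$ in these coordinates, and consider the nonnegative symmetric $3\times3$ matrix
$$\mathcal A=\begin{pmatrix}\rho&\rho v^{\top}\\ \rho v&\rho v\otimes v+PI_2\end{pmatrix}.$$
Let $\eta\ge0$ be an even mollifier on $\R^2$, supported in $\{|z|\le3\}$ and positive on $\{|z|\le2\}$, and let $\eta_r=r^{-2}\eta(\cdot/r)$. Let $\theta_\epsilon\ge0$ be an even mollifier in time. As functions of $(t,z)\in\R\times\R^2$, define
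$$A=(\theta_\epsilon\eta_r)*X(\zeta\mathcal A),\qquad\sigma=(\theta_\epsilon\eta_r)*X(\zeta\rho),\qquad\varpi=(\theta_\epsilon\eta_r)*X(\zeta P).$$
They are smooth and compactly supported. The matrix $A$ is the sum of $\operatorname{diag}(0,\varpi,\varpi)$ and a nonnegative matrix with upper left entry $\sigma$. Taking the Schur complement, we find
\begin{equation}\label{det}
\det A\ge\sigma\varpi^2 .
\end{equation}

\noindent{\bf Step 2: A convex test function.} We follow Serre's argument \cite{Se}. Let $J=\iint(\det A)^{\frac12}\,dz\,dt$, suppose that $J>0$, and let $L>0$. Apply Appendix A to the density $(\det A)^{\frac12}/J$ and the cylinder $[-L,L]\times\{|y|\le1\}$. We obtain a convex function $\psi(t,z)$ with
$$|\psi_t|\le L,\qquad|\nabla_z\psi|\le1,\qquad\det D^2_{ac}\psi=\frac{2\pi L}{J}(\det A)^{\frac12}\ \text{ a.e. on }\{\det A>0\}.$$
The singular part of $D^2\psi$ is nonnegative. Hence the inequality between the arithmetic and geometric means gives
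\begin{equation}\label{lower}
\iint A:D^2\psi\ge3\iint\big(\det A\,\det D^2_{ac}\psi\big)^{\frac13}dz\,dt\ge L^{\frac13}J^{\frac23}.
\end{equation}

Let $\tilde\psi=(\theta_\epsilon\eta_r)*\psi$, regarded as a smooth function of $(x,t)$ independent of $x_3$. Since the mollifiers are even, the left side of (\ref{lower}) equals
$$\int_0^1\!\!\int\zeta\big(\rho\tilde\psi_{tt}+2\rho u\cdot\nabla\tilde\psi_t+\rho u\otimes u:\nabla^2\tilde\psi+P\Delta\tilde\psi\big)\,dt .$$
Test the continuity equation with $\zeta\tilde\psi_t$ and the momentum equation with $\zeta\nabla\tilde\psi$, and add the results. This shows that
\begin{equation}\label{ident}
\begin{split}
\iint A:D^2\psi=&-\int_0^1\!\!\int\tilde\psi_t\,(\rho\zeta_t+\rho u\cdot\nabla\zeta)\,dt\\
&-\int_0^1\!\!\int\nabla\tilde\psi\cdot\big(\rho u\zeta_t+(\rho u\otimes u+PI_3-\T)\nabla\zeta\big)\,dt\\
&-\int_0^1\G(\zeta\nabla\tilde\psi)\,dt+\int_0^1\!\!\int\zeta\,\T:\nabla^2\tilde\psi\,dt\ =\ \sum_{i=1}^4(I)_i .
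\end{split}
\end{equation}

The bounds on the first derivatives of $\psi$ give
\begin{equation}\label{I12}
(I)_1\le La_k,\qquad(I)_2\le b_k+Cd_k .
\end{equation}
The field $\varphi=\zeta\nabla\tilde\psi$ is supported in $B_3(k)$, with $|\varphi|\le1$ and $|\nabla\varphi|\le C/r$. Thus $|\varphi(x)-\varphi(y)|\le C|x-y|/(|x-y|+r)$, and (\ref{G}) gives
\begin{equation}\label{I3}
(I)_3\le Cg_k .
\end{equation}

For $(I)_4$, fix $t$ and let $w=\nabla_z(\theta_\epsilon*\psi)(t,\cdot)$. Then
$$\int\zeta\,\T:\nabla^2\tilde\psi=\sum_{i,l=1}^2\int_{\R^2}X(\zeta\T_{il})\,\partial_i(\eta_r*w_l)\,dz .$$
The right side is unchanged if $w$ is replaced by its product $\bar w$ with a fixed cut-off function equal to one on $\{|z|\le6\}$. Now $w$ is the gradient of a convex function and $|w|\le1$. So $|Dw|\le\di w$ as measures, and integration by parts bounds the mass of $\di w$ on any fixed disc. Therefore $\bar w$ is bounded in $L^\infty\cap BV$, and
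$$\|\bar w(\cdot+y)-\bar w\|_{L^2(\R^2)}^2\le C|y| .$$
It follows that $\|\bar w\|_{H^{5/12}(\R^2)}\le C$, and hence $\|\eta_r*\bar w\|_{H^{1/2}(\R^2)}\le Cr^{-\frac1{12}}$. By Plancherel's theorem and (\ref{xray}),
\begin{equation}\label{I4}
(I)_4\le Cr^{-\frac1{12}}d_k .
\end{equation}

Combining (\ref{lower})--(\ref{I4}), we have for every $L>0$
$$L^{\frac13}J^{\frac23}\le La_k+C\big(b_k+g_k+r^{-\frac1{12}}d_k\big).$$
Optimizing in $L$ and using (\ref{det}), we conclude that
\begin{equation}\label{CI}
\iint\sigma^{\frac12}\varpi\,dz\,dt\le J\le Ca_k^{\frac12}\big(b_k+g_k+r^{-\frac1{12}}d_k\big).
\end{equation}
This also holds if $J=0$.

\medskip
\noindent{\bf Step 3: Return to three dimensions.} Let $\epsilon\to0$. By Fatou's lemma, the bound for the left side of (\ref{CI}) remains true with $\sigma=\eta_r*X(\zeta\rho)$ and $\varpi=\eta_r*X(\zeta P)$. If $x\in B_1(k)$ and $|z-x'|\le r$, then $\zeta(y,t)=\alpha(t)$ and $|z-y'|\le2r$ for all $y\in B_r(x)$. Hence $\sigma(t,z)\ge c\,\alpha(t)r^{-2}m(x,r)$, and
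$$\int_{\R^2}\sigma^{\frac12}\varpi\,dz=\int\zeta P(x)\int_{\R^2}\eta_r(z-x')\sigma^{\frac12}\,dz\,dx\ge\frac{c\,\alpha^{\frac32}}r\int_{B_1(k)}P\,m(x,r)^{\frac12}\,dx .$$
The last expression does not depend on the coordinates chosen for $k$, and the balls $B_1(k)$ cover $\R^3$. We sum over $k$, use (\ref{sums}) and the Cauchy-Schwarz inequality, and let $\alpha$ increase to one. This gives
$$\frac1r\int_0^1\!\!\int P\,m(x,r)^{\frac12}\,dx\,dt\le Cr^{-\frac1{12}}+C\,\Gamma(r),$$
which bounds the part of $j(r)$ where $\rho\ge1$. For the remaining part,
$$\frac1r\int_{\{\rho<1\}}\rho^{\frac43}m(x,r)^{\frac12}\,dx\le\frac1r\Big(\int\rho\Big)^{\frac12}\Big(\int m(x,r)\,dx\Big)^{\frac12}\le Cr^{\frac12}.$$
The lemma is proved. \endpf

\begin{lemma}\label{le52}
For all integers $n\ge-1$, we have $j(2^{-n})\le C2^{\frac n{12}}$.
\end{lemma}
\pf By the H\"older inequality and (\ref{hyp5}), $m(x,2\ell)\le C\ell^{\frac34}$. If $x\in B_\ell(z)$, then $m(z,\ell)\le m(x,2\ell)$. Thus (\ref{loc2}) and (\ref{HLS}) give
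\begin{equation}\label{near}
\int_0^1\!\!\iint_{|x-y|<\ell}\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy\,dt\le C\int_0^1\!\!\int\rho^{\frac43}m(x,2\ell)^{\frac23}\,dx\,dt\le C\ell^{1+\frac18}j(2\ell).
\end{equation}
Let $n\ge0$. In the integral defining $\Gamma(2^{-n})$, the pairs with $|x-y|\ge1$ contribute at most $C$. Split the other pairs into the set $|x-y|<2^{-n}$ and the shells $2^{-i-1}\le|x-y|<2^{-i}$, $0\le i<n$. By (\ref{near}),
$$\Gamma(2^{-n})\le C+C\sum_{i=0}^n2^{-\frac i8}j(2^{-(i-1)}).$$
Together with (\ref{jG}), this shows that $y_n=2^{-\frac n{12}}j(2^{-n})$ satisfies
$$y_n\le C+C\sum_{i=0}^n2^{-\frac i8}y_{i-1},\qquad n\ge0 .$$
Only earlier terms appear on the right, and $y_{-1}\le C$ by (\ref{hyp5}). Since $\sum_i2^{-\frac i8}<\infty$, the discrete Gronwall inequality gives $y_n\le C$. \endpf

We can now prove (\ref{pot}). Let $\bar m(r,t)=\sup_xm(x,r)$. For any $x_0$, we have $\int_{B_r(x_0)}\rho^{\frac43}\ge c\,r^{-1}m(x_0,r)^{\frac43}$ by the H\"older inequality, and $m(x,2r)\ge m(x_0,r)$ for $x\in B_r(x_0)$. Hence
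$$j(2r)\ge\frac c{r^2}\int_0^1\bar m(r,t)^{\frac{11}6}\,dt .$$
For $r=2^{-n}$ with $n\ge0$, Lemma \ref{le52} therefore gives
$$\int_0^1\Big(\frac{\bar m(r,t)}{r}\Big)^{\frac{11}6}dt\le Cr^{\frac16}j(2r)\le Cr^{\frac1{12}} .$$
Decomposing the potential into dyadic shells, we have
$$\|\Phi(t)\|_{L^\infty}\le\int\rho+\sum_{n\ge0}2^{n+1}\bar m(2^{-n},t).$$
The $n$-th term has norm at most $C2^{-\frac n{22}}$ in $L^{11/6}(0,1)$, and (\ref{pot}) follows from the Minkowski inequality. \endpf

\section{Finite-time breakdown}\label{s6}

In this section we prove Theorem \ref{th3}. For the stress (\ref{lady}), Korn's inequality in $\R^3$ gives
$$D\ge c\big(\|\nabla u\|_{L^2}^2+\|\nabla u\|_{L^p}^p\big).$$
Let $\vartheta=\frac p{3p-6}$, which lies in $(0,1)$ since $p>3$. By the Gagliardo-Nirenberg and Sobolev inequalities,
$$K\le\frac M2\|u\|_{L^\infty}^2\le C\|\nabla u\|_{L^2}^{2(1-\vartheta)}\|\nabla u\|_{L^p}^{2\vartheta}\le CD^{1-\vartheta+\frac{2\vartheta}p}=CD^{\frac23}.$$
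Unlike (\ref{gap}), this bound does not deteriorate when the density concentrates.

Let $I_k\subset[0,T)$, and apply case (i) of Proposition \ref{prop3}. If (\ref{A}) holds, then $\va e_k\tau_k\le C\tau_k^{\frac13}(e_{k+1}-e_k)^{\frac23}$, that is,
$$e_{k+1}-e_k\ge c\,\tau_ke_k^{\frac32}.$$
If (\ref{B}) holds, we use $|\T|\le C(|\nabla u|+|\nabla u|^{p-1})$, the bound $|\Omega|\le Ce_k^{-3}$ and the H\"older inequality to get
$$\va e_k\tau_k\le C(e_k^{-3}\tau_k)^{\frac12}(e_{k+1}-e_k)^{\frac12}+C(e_k^{-3}\tau_k)^{\frac1p}(e_{k+1}-e_k)^{1-\frac1p}.$$
This implies
$$e_{k+1}-e_k\ge c\,\tau_k\min\Big\{e_k^5,\ e_k^{\frac{p+3}{p-1}}\Big\}.$$
Since $e_k\ge e_0$, in both cases $e_{k+1}-e_k\ge c\,\tau_ke_k^\beta$ with $\beta=\min\{\frac32,\frac{p+3}{p-1}\}>1$. By Corollary \ref{cor3}(b), every $t<T$ is bounded by a constant $T_*$ which depends only on the quantities listed in the theorem. \endpf

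\section{Appendix}\label{s7}

\noindent{\bf Appendix A} (Brenier \cite{Br}, McCann \cite{Mc})

\smallskip
{\it\noindent Let $f$ be a compactly supported probability density on $\R^n$, and let $Y\subset\R^n$ be a compact convex set with nonempty interior. There is a convex function $\psi:\R^n\to\R$ with $\nabla\psi\in Y$ a.e., such that $\nabla\psi$ pushes $f\,dx$ forward to the uniform probability measure on $Y$. The distributional Hessian $D^2\psi$ is a measure with values in the nonnegative matrices, and the density $D^2_{ac}\psi$ of its absolutely continuous part satisfies
$$\det D^2_{ac}\psi=|Y|f\qquad\text{a.e. on }\{f>0\}.$$}

\noindent{\bf Appendix B} (Smoothing by the X-ray transform, see \cite{Na})

\smallskip
{\it\noindent For $\theta\in\mathbb S^2$ and $z\in\theta^\perp$, let $X_\theta f(z)=\int_\R f(z+s\theta)\,ds$. If $f\in L^2(\R^3)$ is supported in $B_3(0)$, then
$$\int_{\mathbb S^2}\|X_\theta f\|_{H^{1/2}(\theta^\perp)}^2\,d\theta\le C\|f\|_{L^2}^2 .$$}

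\noindent Indeed, the $L^2$ part of the norm is bounded by the Cauchy-Schwarz inequality. The Fourier transform of $X_\theta f$ is the restriction of $\hat f$ to $\theta^\perp$, and
$$\int_{\mathbb S^2}\int_{\theta^\perp}|\xi||\hat f(\xi)|^2\,d\xi\,d\theta=2\pi\int_{\R^3}|\hat f(\xi)|^2\,d\xi .$$

\begin{thebibliography}{99}

\bibitem{Br} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, Comm. Pure Appl. Math. 44 (1991).

\bibitem{Cao} H. Cao, Expanding solutions to free boundary 3D spherically symmetric compressible Navier-Stokes-Poisson equations near the Lane-Emden stars, arXiv:2511.18339.

\bibitem{CLZ} Y. Cao, H. Li, S. Zhu, Global well-posedness of classical solutions to the compressible Navier-Stokes-Poisson equations with far-field vacuum and large data of spherical symmetry, arXiv:2612.24554.

\bibitem{Chae} D. Chae, On the nonexistence of global weak solutions to the Navier-Stokes-Poisson equations in $\R^N$, arXiv:0902.1153.

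\bibitem{Ch} S. Chandrasekhar, An Introduction to the Study of Stellar Structure, University of Chicago Press, 1939.

\bibitem{CL} G. Chen, Z. Lin, Collapse of white dwarfs above the Chandrasekhar mass, arXiv:2609.34075.

\bibitem{CCK} Y. Cho, H.J. Choe, H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, J. Math. Pures Appl. 83 (2004).

\bibitem{DFPS} B. Ducomet, E. Feireisl, H. Petzeltov\'a, I. Stra\v skraba, Global in time weak solutions for compressible barotropic self-gravitating fluids, Discrete Contin. Dyn. Syst. 11 (2004).

\bibitem{GW} P. Goldreich, S.V. Weber, Homologously collapsing stellar cores, Astrophys. J. 238 (1980).

\bibitem{GHJ} Y. Guo, M. Had\v zi\'c, J. Jang, Continued gravitational collapse for Newtonian stars, Arch. Ration. Mech. Anal. 239 (2021).

\bibitem{GHJS} Y. Guo, M. Had\v zi\'c, J. Jang, M. Schrecker, Gravitational collapse for polytropic gaseous stars: self-similar solutions, Arch. Ration. Mech. Anal. 246 (2022).

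\bibitem{HR} J. Holmer, S. Roudenko, Divergence of infinite-variance nonradial solutions to the 3D NLS equation, Comm. Partial Differential Equations 35 (2010).

\bibitem{JM} J. Jang, T. Makino, On slowly rotating axisymmetric solutions of the Euler-Poisson equations, Arch. Ration. Mech. Anal. 225 (2017).

\bibitem{JT} J. Jang, I. Tice, Instability theory of the Navier-Stokes-Poisson equations, Anal. PDE 6 (2013).

\bibitem{Je} R.L. Jerrard, Lower bounds for generalized Ginzburg-Landau functionals, SIAM J. Math. Anal. 30 (1999).

\bibitem{KS} T. Kobayashi, T. Suzuki, Weak solutions to the Navier-Stokes-Poisson equation, Adv. Math. Sci. Appl. 18 (2008).

\bibitem{LY} E.H. Lieb, H.-T. Yau, The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics, Comm. Math. Phys. 112 (1987).

\bibitem{LXZ} T. Luo, Z. Xin, H. Zeng, On nonlinear asymptotic stability of the Lane-Emden solutions for the viscous gaseous star problem, Adv. Math. 291 (2016).

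\bibitem{Mak} T. Makino, Blowing up solutions of the Euler-Poisson equation for the evolution of gaseous stars, Transport Theory Statist. Phys. 21 (1992).

\bibitem{Mc} R.J. McCann, A convexity principle for interacting gases, Adv. Math. 128 (1997).

\bibitem{MT} F. Merle, Y. Tsutsumi, $L^2$ concentration of blow-up solutions for the nonlinear Schr\"odinger equation with critical power nonlinearity, J. Differential Equations 84 (1990).

\bibitem{Na} F. Natterer, The Mathematics of Computerized Tomography, Teubner and Wiley, 1986.

\bibitem{OT} T. Ogawa, Y. Tsutsumi, Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation, J. Differential Equations 92 (1991).

\bibitem{PW} P.I. Plotnikov, W. Weigant, Isothermal Navier-Stokes equations and Radon transform, SIAM J. Math. Anal. 47 (2015).

\bibitem{Sa} E. Sandier, Lower bounds for the energy of unit vector fields and applications, J. Funct. Anal. 152 (1998).

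\bibitem{Se} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).

\bibitem{ST} Space-time estimates for gases subject to gravity; Stability of white dwarfs, preprint, arXiv:2612.44917.

\bibitem{TZ} Z. Tan, Y. Zhang, Strong solutions of the coupled Navier-Stokes-Poisson equations for isentropic compressible fluids, Acta Math. Sci. Ser. B 30 (2010).

\bibitem{WZ} H. Wen, C. Zhu, Global solutions to the three-dimensional full compressible Navier-Stokes equations with vacuum at infinity in some classes of large data, SIAM J. Math. Anal. 49 (2017).

\end{thebibliography}

\end{document}
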